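\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\Klat}{K_d^{\mathrm{lat}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Pyr}{Pyr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\den}{den}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{notation}{Notation}

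\title{Period Collapse via Scissors Congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haase and McAllister conjectured that period collapse of a rational polytope is always caused by cutting the polytope into pieces and moving them by unimodular maps. We prove this for every rational polytope after passing to an iterated lattice pyramid, an operation that changes neither the period nor the denominator. In fact, two rational polytopes have the same Ehrhart quasi-polynomial if and only if their iterated pyramids are eventually equidecomposable. We then prove the conjecture with no pyramids for all Gelfand--Tsetlin polytopes, their skew and flagged versions, and all restricted chain-order polytopes. Each of these can be rearranged into half-open unimodular simplices, which are counted by its $h^*$-vector.
\end{abstract}

\section{Introduction}

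For a rational polytope $P\subset\RR^N$, the number $L_P(t)=|tP\cap\ZZ^N|$ is a quasi-polynomial in $t$. Its minimal period is the \emph{period} of $P$. The period divides the \emph{denominator} of $P$, the least $D\ge1$ for which $DP$ is a lattice polytope, and one speaks of \emph{period collapse} when the two differ \cite{BR,MW}. The best known examples come from representation theory. Gelfand--Tsetlin polytopes of fixed weight have period one \cite{KR}, although their denominators are unbounded \cite{DM}. Hive polytopes also have period one \cite{DW}.

Our approach is through scissors congruence. Two sets are \emph{equidecomposable} if one can be cut into finitely many rational pieces that form the other after being moved by affine unimodular maps. Such sets have the same counting function. The combinatorial mutations of \cite{ACGK} are a special case, and they explain period collapse for certain polygons \cite{KW}. Haase and McAllister conjectured that scissors congruence accounts for all period collapse. Namely, a polytope of period one should be equidecomposable with a disjoint union of open lattice simplices \cite[Conjecture~3.2]{HM}, and for period $s$ simplices of denominator at most $s$ should suffice.

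\begin{example}
Let $P=\conv\{(\pm1,0),(0,\pm\frac12)\}$; compare \cite{MM}. The map $(x,y)\mapsto(x,y+\max\{x,0\})$ takes $P\cap\{y\ge0\}$ to the unimodular triangle with vertices $(-1,0)$, $(0,0)$, $(1,1)$. By symmetry, $P\cap\{y<0\}$ is equidecomposable with this triangle minus two of its edges. Hence
\[
L_P(t)=\binom{t+2}{2}+\binom t2=t^2+t+1 .
\]
By Pick's formula no lattice polygon has this Ehrhart polynomial. This is why the conjecture allows unions of open simplices.
\end{example}

Haase and McAllister also asked whether rational polytopes with the same Ehrhart quasi-polynomial are equidecomposable \cite[Question~4.1]{HM}. Turner and Wu \cite{TW} found triangles for which the answer is no. For lattice polytopes the answer is yes, by Erbe, Haase and Santos \cite{EHS} in dimension three and by Liu, Tang and Tao \cite{LTT} in general. For rational polytopes it becomes yes after a dilation \cite[Proposition~4.3]{HM}, but dilation clears the denominators and so says nothing about period collapse.

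We replace dilation by the lattice pyramid, which keeps both the denominator and the period. After sufficiently many pyramids, the Ehrhart quasi-polynomial is a complete invariant of scissors congruence (Theorem~\ref{thm:stable}), and the Haase--McAllister conjecture holds for every rational polytope and every period (Theorem~\ref{thm:period}).

We then turn to Gelfand--Tsetlin polytopes. Alexandersson, Hopkins and Zaimi \cite{AHZ} transported their period collapse to restricted Birkhoff polytopes by a piecewise linear map. Clarke, Higashitani and Zaffalon \cite{CHZ} factored this map into mutations and introduced the restricted chain-order polytopes of a Young diagram. They asked whether these always have period one, and which of them are mutation equivalent to lattice polytopes \cite[Questions~5.9 and~5.11]{CHZ}. The maps in both papers relate one non-lattice polytope to another, so they leave the collapse itself unexplained. Theorem~\ref{thm:GT} explains it. It proves the Haase--McAllister conjecture, with no pyramids, for a class containing all of these polytopes. It also answers the second question with scissors congruence in place of mutation (Corollary~\ref{cor:lattice}).

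Some numerical consequences of Theorem~\ref{thm:GT} were known. Polynomiality was proved for stretched flagged skew Kostka numbers in \cite{AO} and for key polynomials in \cite{Ale}, and the answer to the first question can be deduced from these results. Nonnegativity of the $h^*$-vector for ordinary Gelfand--Tsetlin polytopes is due to Garber, Pak and Slonim \cite{GPS}, who derive it from work of Howard and McAllister \cite{HoM}.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:prelim} treats scissors congruence, pyramids and the polytopes of Setup~\ref{setup}. Section~\ref{sec:main} states the three theorems and describes the two piecewise linear maps behind them. The proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:obs} contains corollaries, an example and the questions that we leave open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Scissors congruence}

A \emph{figure} in $\RR^N$ is a finite disjoint union of relatively open rational simplices. Rational polytopes are figures, and figures are closed under union, intersection and difference. The elements of $G_N=\mathrm{GL}_N(\ZZ)\ltimes\ZZ^N$ are called \emph{unimodular maps}. We write $X\sim Y$ if there are a partition of $X$ into finitely many figures $X_i$ and maps $g_i\in G_N$ such that the sets $g_iX_i$ partition $Y$. Disjoint unions $X\sqcup Y$ are formed after a suitable integer translation. The functions
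\[
L_X(t)=|tX\cap\ZZ^N|\quad(t\ge1),\qquad E_X(z)=1+\sum_{t\ge1}L_X(t)z^t
\]
are invariant under $\sim$.

Let $K_d$ be the Grothendieck group of the monoid of figures in $\RR^d$ modulo $\sim$. Thus $[X]=[Y]$ if and only if $X\sqcup Z\sim Y\sqcup Z$ for some figure $Z$. Every integer linear relation among indicator functions of figures holds in $K_d$. Let $\Klat$ be the subgroup generated by lattice polytopes.

\begin{theorem}[Betke--Kneser \cite{BK}]\label{thm:BK}
The group $\Klat$ is generated by the classes of the simplices $\conv\{0,e_1,\dots,e_i\}$, $0\le i\le d$. In particular, an element of $\Klat$ is determined by its counting function.
\end{theorem}

A \emph{lattice space} is a rational affine subspace $V\subseteq\RR^N$ that contains a lattice point. If $e=\dim V\le d$, we identify $(V,V\cap\ZZ^N)$ affinely with $(\RR^e,\ZZ^e)$, where $\RR^e\subseteq\RR^d$. This gives each figure in $V$ a class in $K_d$. The class does not depend on the identification, and it is unchanged if $V$ is enlarged to another lattice space of dimension at most $d$. Two polytopes are \emph{integrally equivalent} if they are related by mutually inverse affine maps with integer coefficients.

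\subsection{Pyramids and cones}

The $k$-fold \emph{lattice pyramid} over a nonempty figure $X\subset\RR^N$ is
\[
\Pyr^kX=\{((1-|u|)x,u)\mid x\in X,\ u\in\RR^k_{\ge0},\ |u|\le1\}\subset\RR^{N+k},
\]
where $|u|=\sum u_i$. Its Ehrhart series is $E_X(z)/(1-z)^k$. So a rational polytope and its pyramids have the same period. They clearly have the same denominator.

A \emph{cell} of rank $n$ consists of a lattice $M\cong\ZZ^n$, a relatively open rational polyhedral cone $\sigma\subset M\otimes\RR$, and a homomorphism $\deg:M\to\ZZ$ that is positive on $\overline\sigma\setminus\{0\}$. We allow $\sigma=\{0\}$. An isomorphism of cells is an isomorphism of lattices that respects the cones and the degrees. A \emph{conical set} is a finite formal disjoint union of cells of the same rank. We write $A\approx B$ if the cells of $A$ and $B$ can be matched by isomorphisms after finite subdivisions. This equivalence relation is compatible with disjoint unions and products, where degrees are added in a product. It preserves the generating function $\sum z^{\deg v}$ of lattice points.

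The cone $C(X)=\{(tx,t)\mid x\in X,\ t\ge0\}$, graded by the last coordinate, is a conical set of rank $N+1$ with generating function $E_X$. The group of degree preserving automorphisms of $\ZZ^{N+1}$ is $G_N$. Hence $X\sim Y$ if and only if $C(X)\approx C(Y)$.

For $a\ge1$, let $I_a$ and $O_a$ be the cells with lattice $\ZZ$, with $\deg(1)=a$, and with cones $\RR_{>0}$ and $\{0\}$ respectively. Put $J_a=I_a\sqcup O_a$. Then
\begin{equation}\label{eq:pyr}
C(\Pyr^kX)\approx C(X)\times J_1^k .
\end{equation}

\subsection{Restricted pattern polytopes}

\begin{setup}\label{setup}
Fix $m,n\ge1$. A \emph{pattern} is a real array $x=(x_{i,j})$, with $0\le i\le n$ and $1\le j\le m$, such that
\begin{equation}\label{eq:inter}
x_{i,j}\ge x_{i-1,j}\ge x_{i,j+1}
\end{equation}
whenever the entries exist. Its \emph{weight} $\wt(x)\in\RR^n$ has coordinates $\wt_i(x)=\sum_j(x_{i,j}-x_{i-1,j})$. Fix $\mu\in\ZZ^n$ and integer arrays $x^-\le x^+$ that agree in rows $0$ and $n$. The associated \emph{restricted pattern polytope} is
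\[
P=\{x\text{ a pattern}\mid x^-\le x\le x^+,\ \wt(x)=\mu\}.
\]
We assume that $P$ is nonempty and put $d=\dim P$.
\end{setup}

\begin{example}\label{ex:class}
Fix row $0$ to be a partition $\nu$ and row $n$ to be a partition $\lambda$, and take the other bounds to be redundant. Then $P$ is the Gelfand--Tsetlin polytope of shape $\lambda/\nu$ and weight $\mu$. Flag conditions on the rows of a tableau amount to fixing further entries.

The \emph{restricted order polytope} of a Young diagram $\lambda\subseteq[m_1]\times[m_2]$ consists of the order preserving maps $\lambda\to[0,M]$ with a prescribed integer sum on each diagonal, where $M$ is a positive integer \cite{CHZ}. Take $m=m_1$ and $n=m_1+m_2$, and place the box $(p,q)$ in position $(m_1-p+q,\,m_1+1-p)$. Fix the entries with $j>i$ to be $0$, and all other entries outside $\lambda$ to be $M$. Diagonals become rows, so this is a restricted pattern polytope.
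\end{example}

We will cut these polytopes into pieces built from order polytopes of skew shapes. The following description of the latter is convenient. A \emph{path} of length $\ell\ge0$ is an integer sequence $(c_0,\dots,c_\ell)$ with $c_i-c_{i-1}\in\{0,1\}$. For integer sequences $a,b$ with $a_0=b_0$ and $a_\ell=b_\ell$, let $Q(a,b)$ be the set of real arrays $(x_{i,j})_{0\le i\le\ell,\,j\in\ZZ}$ that satisfy \eqref{eq:inter} and
\[
x_{i,j}=1\ \text{ for }j\le a_i,\qquad x_{i,j}=0\ \text{ for }j>b_i .
\]
A nonempty set $Q(a,b)$ is called a \emph{block}. Its integer points correspond to the paths $c$ with $a\le c\le b$, by the rule that $x_{i,j}=1$ exactly when $j\le c_i$. A block is closed under entrywise minimum, maximum, floor and ceiling. So we may replace $a$ and $b$ by the smallest and largest such path, and we always do so. The entries with $a_i<j\le b_i$ are called \emph{free}, and we use them as coordinates.

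Define the row sums $r_i(x)=p+\sum_{j>p}x_{i,j}$, for any integer $p\le a_i$, and put $\wt_i=r_i-r_{i-1}$. Then
\begin{equation}\label{eq:wt}
\wt_i(x)=\sum_j(x_{i,j}-x_{i-1,j}),\qquad 1-\wt_i(x)=\sum_j(x_{i-1,j}-x_{i,j+1}).
\end{equation}

\begin{prop}\label{prop:block}
A block $Q(a,b)$ is full-dimensional in the space of its free entries, and
\[
\wt(Q(a,b))=\{w\in[0,1]^\ell\mid a_i\le a_0+w_1+\dots+w_i\le b_i\text{ for all }i\}.
\]
\end{prop}

\begin{proof}
Since $a$ and $b$ are paths, an inequality between a free entry and a fixed entry reads $x_{i,j}\ge0$ or $x_{i,j}\le1$. So the values $x_{i,j}=\frac12+\varepsilon(i-2j)$ on the free entries give an interior point for small $\varepsilon>0$. The inclusion $\subseteq$ follows from \eqref{eq:wt}. The inequalities on the right form a totally unimodular system, because every row has consecutive ones. Hence each vertex is the sequence of steps of a path between $a$ and $b$, and so is the weight of a point of the block.
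\end{proof}

\section{Main results}\label{sec:main}

The first two theorems apply to all rational polytopes.

\begin{theorem}\label{thm:stable}
Let $X,Y\subset\RR^N$ be nonempty rational polytopes or, more generally, nonempty figures. Then $L_X=L_Y$ if and only if $\Pyr^kX\sim\Pyr^kY$ for some $k\ge0$.
\end{theorem}

\begin{theorem}\label{thm:period}
Let $P\subset\RR^N$ be a nonempty rational polytope and let $s\ge1$. The period of $P$ divides $s$ if and only if, for some $k\ge0$, the polytope $\Pyr^kP$ is equidecomposable with a disjoint union of open simplices with vertices in $\frac1s\ZZ^{N+k}$.
\end{theorem}

By \eqref{eq:pyr}, if either condition holds for one $k$ then it holds for all larger $k$. The examples of \cite{TW} show that one cannot always take $k=0$ in Theorem~\ref{thm:stable}. We make no claim about $k=0$ in Theorem~\ref{thm:period} for general $P$. For restricted pattern polytopes, however, no pyramid is needed. For $0\le i\le d$, let
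\[
\Delta_{d,i}=\{x\in\RR^d_{\ge0}\mid x_1+\dots+x_d\le1,\ \ x_1,\dots,x_i>0\}
\]
be the standard simplex with $i$ facets removed. It is a disjoint union of open lattice simplices.

\begin{theorem}\label{thm:GT}
Fix Setup~\ref{setup}. The affine hull of $P$ is a lattice space, which we identify with $\RR^d$. There are nonnegative integers $h_0^*,\dots,h_d^*$ with $(1-z)^{d+1}E_P(z)=\sum_i h_i^*z^i$, and in $\RR^d$ we have
\[
P\ \sim\ \bigsqcup_{i=0}^d\ \bigl(h_i^*\text{ copies of }\Delta_{d,i}\bigr).
\]
\end{theorem}

We now describe the two maps used in the proofs.

\medskip
\noindent\textbf{Splitting a ray.}
The first map trades a ray of degree $a$ for $a$ rays of degree one. It is modelled on the substitution of a product of variables for a single variable, as in the polarisation of monomial ideals. Define the conical set
\[
S_a=\bigsqcup_{F\subsetneq[a]}I_1^{|F|}\times O_1^{a-1-|F|}.
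\]

\begin{prop}\label{prop:split}
We have $I_a\times S_a\approx I_1^a$ and $J_a\times S_a\approx J_1^a$.
\end{prop}

\begin{proof}
Let $\mathbf 1=e_1+\dots+e_a$. Each $u\in\RR^a_{\ge0}$ has a unique expression $s\mathbf 1+\sum_{i\in F}c_ie_i$ with $s\ge0$, $F\subsetneq[a]$ and all $c_i>0$. Here $s=\min_iu_i$, so $s>0$ exactly on the open orthant. For each $F$, choose $j\notin F$. The vectors $\mathbf 1$ and $e_i$, $i\ne j$, form a basis of $\ZZ^a$ with degrees $a,1,\dots,1$. These bases give the required isomorphisms of cells.
\end{proof}

\noindent\textbf{A toggle identity.}
The second map is a version, for skew shapes, of the corner map of Pak \cite{Pak} that is studied in \cite{CHZ}. It is built from the piecewise linear Bender--Knuth involutions of \cite{KB}.

Let $Q=Q(a,b)$ be a block with $a\ne b$, and choose a free position $(i,q)$ with $i-2q$ minimal. The positions $(i,q+1)$, $(i-1,q)$ and $(i+1,q+1)$ are not free. It follows that $b_{i-1}=q-1$ and $b_i=b_{i+1}=q$. So $b-e_i$ is a path, and $Y=Q(a,b-e_i)$ is a block. Put $p=a_i$. For $y\in Y$, write $u_j=y_{i+1,j}$ and $v_j=y_{i-1,j-1}$. The inequalities that involve row $i$ are
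\[
\max\{u_{j+1},v_{j+1}\}\le y_{i,j}\le\min\{u_j,v_j\}.
\]
Set $f(y)=\min\{u_q,v_q\}$ and $g(y)=1-\max\{u_{p+1},v_{p+1}\}$. Then
\begin{equation}\label{eq:QQ}
\begin{aligned}
Q&=\{(y,s)\mid y\in Y,\ 0\le s\le f(y)\},\\
Q':=Q(a-e_i,b-e_i)&=\{(y,s)\mid y\in Y,\ 0\le s\le g(y)\},
\end{aligned}
\end{equation}
where $s=x_{i,q}$ in the first line and $s=1-x_{i,p}$ in the second. If $a-e_i$ is not a path, then $g=0$ on $Y$ and $Q'=Y$.

Let $\alpha=e_i-e_{i+1}\in\RR^\ell$, and let $\sigma$ exchange the coordinates $i$ and $i+1$. The weight of $(y,s)\in Q$ is $\wt(y)+s\alpha$. The weight of $(y,s)\in Q'$, after applying $\sigma$, is $\sigma\wt(y)+s\alpha$. Let $\tau$ be the involution of $Y$ that replaces $y_{i,j}$ by
\[
\max\{u_{j+1},v_{j+1}\}+\min\{u_j,v_j\}-y_{i,j}\qquad(p<j<q),
\]
and define $\Phi(y,s)=(\tau y,\ s-f(y)+g(y))$. These formulas make sense for all real values of $s$ and of the free entries of $y$.

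\begin{prop}\label{prop:toggle}
The map $\Phi$ is a piecewise unimodular bijection that preserves $Y\times\RR$ and takes $\{s\le f(y)\}$ onto $\{s\le g(y)\}$. If $\Phi(y,s)=(y',s')$, then $\sigma\wt(y')+s'\alpha=\wt(y)+s\alpha$.
\end{prop}

\begin{proof}
The map $\tau$ changes only row $i$, while $u$, $v$, $f$ and $g$ depend only on rows $i\pm1$. This gives the first assertion. Since $\max\{u_j,v_j\}+\min\{u_j,v_j\}=u_j+v_j$, we have
\[
r_i(y)+r_i(\tau y)=2p+\sum_{j=p+1}^q(u_j+v_j)-(1-g(y))-f(y).
\]
Also $r_{i+1}=p+\sum_{j=p+1}^qu_j$ and $r_{i-1}=p-1+\sum_{j=p+1}^qv_j$. Therefore
\[
r_{i-1}+r_{i+1}-r_i(\tau y)+g(y)=r_i(y)+f(y).
\]
On row sums, $\sigma$ acts by $r_i\mapsto r_{i-1}+r_{i+1}-r_i$, and adding $\alpha$ increases $r_i$ by one. So the last equation says that $\sigma\wt(\tau y)+g(y)\alpha=\wt(y)+f(y)\alpha$.
\end{proof}

We will use $\Phi$ to exchange the free entries of blocks for arcs of a directed graph. The objects that appear along the way are the following.

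\begin{definition}
A \emph{network} $\cN$ consists of blocks $Q_1,\dots,Q_\kappa$ of lengths $\ell_1,\dots,\ell_\kappa$, injections $\pi_c:[\ell_c]\to[n]$, a finite list $E$ of arcs $(u,v)$ with $1\le u<v\le n$, and a vector $\mu\in\ZZ^n$. On the space whose coordinates are the free entries of the blocks and one variable $s_{uv}$ for each arc, define
\[
W=\sum_{c=1}^\kappa\sum_{i=1}^{\ell_c}\wt_i(x^c)\,e_{\pi_c(i)}+\sum_{(u,v)\in E}s_{uv}(e_u-e_v).
\]
Put $V(\cN)=W^{-1}(\mu)$ and $X(\cN)=V(\cN)\cap(Q_1\times\dots\times Q_\kappa\times\RR^E_{\ge0})$.
\end{definition}

Pairing $W$ with $(1,2,\dots,n)$ shows that $X(\cN)$ is bounded. The constant term of $W$ is integral. Its linear part is the incidence matrix of a directed graph, since a free entry in row $i$ of $Q_c$ contributes the column $e_{\pi_c(i)}-e_{\pi_c(i+1)}$. Such a matrix is totally unimodular, so $V(\cN)$ is either empty or a lattice space.

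\section{Proofs}\label{sec:proofs}

We first prove the two theorems on pyramids. The proof of Theorem~\ref{thm:GT} then takes three steps. Lemma~\ref{lem:virtual} writes $P$ as a signed sum of lattice polytopes of dimension at most $d$. Lemma~\ref{lem:hstar} shows that the $h^*$-vector is nonnegative. Lemma~\ref{lem:cancel} turns the resulting equality in $K_d$ into an equidecomposition.

\subsection{Pyramids}

\begin{proof}[\bf Proof of Theorem~\ref{thm:stable}]
If $\Pyr^kX\sim\Pyr^kY$, then $E_X(z)/(1-z)^k=E_Y(z)/(1-z)^k$, so $L_X=L_Y$.

For the converse, call a cell \emph{basic} if its degree function is surjective and its cone is generated by vectors of degree one that form part of a lattice basis. These vectors can be completed to a basis in which every vector has degree one. So a basic cell of rank $n$ and dimension $r$ is isomorphic to $I_1^r\times O_1^{n-r}$, and its generating function is $(z/(1-z))^r$. These functions are linearly independent. Hence two disjoint unions of basic cells of the same rank are equivalent as soon as they have the same generating function.

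Suppose that $L_X=L_Y$. Subdivide $C(X)$ and $C(Y)$ into unimodular cones \cite[\S2.6]{Ful}. Each resulting cell has the form $I_{a_1}\times\dots\times I_{a_r}\times Z$, where $r\le N+1$ and $Z$ is a cell with cone $\{0\}$. Let $D$ be the finite set of all degrees $a_i$ that occur, and put
\[
S=\prod_{a\in D}S_a^{N+1},\qquad J=\prod_{a\in D}J_a^{N+1},\qquad k=(N+1)\sum_{a\in D}a .
\]
Multiply one of the cells by $S$, and pair each $I_{a_i}$ with its own factor $S_{a_i}$. By Proposition~\ref{prop:split}, the product is equivalent to $I_1^{a_1+\dots+a_r}\times Z$ times the unused factors of $S$. The degree function on $\ZZ^{N+1}$ is surjective, so this is a disjoint union of basic cells.

Thus $C(X)\times S$ and $C(Y)\times S$ are both equivalent to disjoint unions of basic cells. They have the same rank and the same generating function, so
\begin{equation}\label{eq:S}
C(X)\times S\approx C(Y)\times S .
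\end{equation}
Now multiply by $J$. Proposition~\ref{prop:split} gives $S\times J\approx J_1^k$, and \eqref{eq:pyr} gives $\Pyr^kX\sim\Pyr^kY$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:period}]
The counting function of an open simplex with vertices in $\frac1s\ZZ^{N+k}$ has period dividing $s$. Since $P$ and $\Pyr^kP$ have the same period, the condition is sufficient.

Suppose that the period of $P$ divides $s$, and let $d=\dim P$. Then $h(z)=(1-z^s)^{d+1}E_P(z)$ lies in $\ZZ[z]$ and $h(0)=1$. It is positive on $[0,1)$. It is also positive at $1$, where $E_P$ has a pole of order exactly $d+1$. By P\'olya's theorem on positive forms \cite[Theorem~56]{HLP}, for some $l\ge1$ we can write
\[
h(z)=\sum_{i=0}^lf_i\,z^i(1-z)^{l-i}\qquad\text{with }f_i\in\ZZ_{\ge0}\text{ and }f_0=1 .
\]
Therefore
\[
E_{\Pyr^lP}(z)=\sum_{j=0}^{d+1}\sum_{i=0}^l\binom{d+1}{j}f_i\left(\frac{z^s}{1-z^s}\right)^{j}\left(\frac z{1-z}\right)^{i}.
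\]
For each $(i,j)\ne(0,0)$, the cell $I_s^j\times I_1^i\times O_1^{N+l+1-i-j}$ has a surjective degree function, because $j<N+l+1$. So it is isomorphic to the open cone over an open simplex in $\RR^{N+l}$ with vertices in $\frac1s\ZZ^{N+l}$. Let $B$ be the disjoint union of $\binom{d+1}jf_i$ copies of this simplex, over all such pairs $(i,j)$. Then $E_B=E_{\Pyr^lP}$, so $\Pyr^{k+l}P\sim\Pyr^kB$ for some $k$ by Theorem~\ref{thm:stable}. The figure $\Pyr^kB$ is a disjoint union of open simplices whose vertices are vertices of simplices of $B$ or lattice points.
\end{proof}

\subsection{Signed sums of flow polytopes}

The recursion in the next lemma is a polyhedral form of the Demazure character formula, in the spirit of \cite{GK}. See \cite{Ale} for a related use of that formula on counting functions. What matters here is that the recursion never increases the dimension of the ambient space.

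\begin{lemma}\label{lem:network}
Let $\cN$ be a network with $\dim V(\cN)\le d$. Then the class of $X(\cN)\subseteq V(\cN)$ lies in $\Klat$.
\end{lemma}

\begin{proof}
We may assume that $V=V(\cN)$ is nonempty. We use induction on the sum, over all blocks $Q(a,b)$ of $\cN$, of $\sum_i(b_i-b_0)$. If every block is a point, then $X(\cN)$ is a flow polytope with integer demands. By total unimodularity it is empty or a lattice polytope.

Otherwise, choose a block $Q=Q(a,b)$ with $a\ne b$, let $\pi$ be its injection, and use the notation of Proposition~\ref{prop:toggle}. The block contributes $\wt(y)+s\alpha$ to $W$, with coordinates relabelled by $\pi$. Let $V'$ be the space obtained from $V$ by using $\sigma\wt(y)+s\alpha$ instead. Extend $\Phi$ by the identity on the remaining coordinates. On each full-dimensional region of linearity, $\Phi$ agrees with a unimodular map. This map intertwines the two versions of $W$ on that region, and hence everywhere. So it takes $V$ onto $V'$. In particular, $V'$ is a lattice space of the same dimension, and $\Phi:V\to V'$ preserves classes in $K_d$.

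Given a condition on $s$, consider the points of $V$ that satisfy it, have $y\in Y$, and satisfy the constraints of the other blocks and arcs. We write the condition in square brackets for the class of this set, and we add a prime for the corresponding subset of $V'$. By \eqref{eq:QQ}, the class of $X(\cN)$ is $[0\le s\le f]$.

Suppose that $\pi(i)<\pi(i+1)$. The condition $s\ge0$ gives the polytopes of two networks. In both, $Q$ is replaced by $Y$, with injection $\pi$ or $\pi\sigma$, and $s$ is the variable of a new arc $(\pi(i),\pi(i+1))$. In particular, these sets are bounded. By Proposition~\ref{prop:toggle} we have $[s>f]=[s>g]'$, so
\[
[0\le s\le f]=[s\ge0]-[s\ge0]'+[0\le s\le g]'.
\]
Suppose that $\pi(i)>\pi(i+1)$. Now the condition $s\le0$ gives the polytopes of two networks, in which $-s$ is the variable of a new arc $(\pi(i+1),\pi(i))$. From $[s\le f]=[s\le g]'$ we get
\[
[0\le s\le f]=[s=0]-[s\le0]-[s=0]'+[s\le0]'+[0\le s\le g]'.
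\]

The condition $s=0$ corresponds to replacing $Q$ by $Y$ with no new arc. The term $[0\le s\le g]'$ corresponds to replacing $Q$ by $Q'$, with injection $\pi\sigma$. So every term on the right of either formula comes from a network in which $b$ is replaced by $b-e_i$. The space of that network is $V$, $V'$, or the intersection of one of them with $\{s=0\}$. By induction, all of these terms lie in $\Klat$.
\end{proof}

The space $V(\cN)$ may have larger dimension than $X(\cN)$. The next lemma removes the excess.

\begin{lemma}\label{lem:face}
Let $\cN$ be a network without arcs such that $X(\cN)\ne\emptyset$. Then $X(\cN)$ is integrally equivalent to $X(\cN')$ for a network $\cN'$ with $\aff X(\cN')=V(\cN')$.
\end{lemma}

\begin{proof}
We use induction on the dimension of $\Pi=Q_1\times\dots\times Q_\kappa$. By Proposition~\ref{prop:block}, $\Pi$ is full-dimensional. If $\mu$ is in the relative interior of $W(\Pi)$, then $V(\cN)$ meets the interior of $\Pi$, and we take $\cN'=\cN$.

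Otherwise, some linear form is non-constant on $W(\Pi)$ and is maximised at $\mu$. The polytope $W(\Pi)$ is the Minkowski sum of the relabelled weight polytopes of the blocks. So the form is non-constant on the summand of some block $Q=Q(a,b)$, with injection $\pi$. For all points of $X(\cN)$, the weight of the component in $Q$ then lies in one fixed proper face of $\wt(Q)$. By Proposition~\ref{prop:block}, one of the equations
\[
r_i=a_i,\qquad r_i=b_i,\qquad \wt_i=0,\qquad\wt_i=1
\]
holds on $X(\cN)$ but not on all of $Q$. We may replace $Q$ by the face that it defines.

In the first two cases this face is a block: replace $b_i$ by $a_i$, or $a_i$ by $b_i$. In the third case, rows $i-1$ and $i$ are equal by \eqref{eq:wt}. Merge them into one row, with bounds $\max\{a_{i-1},a_i\}$ and $\min\{b_{i-1},b_i\}$, and omit the label $\pi(i)$. This identifies the face with a shorter block. In the fourth case, $x_{i,j+1}=x_{i-1,j}$ for all $j$. Replace $x_{i',j}$ by $x_{i',j+1}$ in all rows $i'\ge i$, subtract $e_{\pi(i)}$ from $\mu$, and merge as before. Each operation is an integral equivalence, and each lowers $\dim\Pi$.
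\end{proof}

\begin{notation}
Fix Setup~\ref{setup}. After adding a constant to all entries, we may assume that $0\le x^-\le x^+\le\kappa$ for an integer $\kappa\ge1$. The \emph{layers} of a pattern $x$ with entries in $[0,\kappa]$ are the patterns
\[
x^{(c)}=\min\{1,\max\{0,x-c+1\}\},\qquad c\in[\kappa],
\]
where the operations are applied entrywise. Their sum is $x$. We extend each layer by $1$ for $j\le0$ and by $0$ for $j>m$. A \emph{small pair} is a pair of integer patterns $(\beta,\beta')$ with $x^-\le\beta\le\beta'\le x^+$ and $\beta'\le\beta+1$.
\end{notation}

\begin{lemma}\label{lem:virtual}
Fix Setup~\ref{setup}. Then $\aff P$ is a lattice space and $[P]\in\Klat$.
\end{lemma}

\begin{proof}
The indicator function of an interval with integer endpoints is a signed sum of indicator functions of unit lattice intervals and lattice points contained in it. Apply this to every entry. Integer patterns are closed under minimum and maximum, and the floor and ceiling of a pattern are patterns. So the indicator function of $P$ is a signed sum of those of nonempty polytopes
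\[
P_{\beta,\beta'}=\{x\in P\mid\beta\le x\le\beta'\},\qquad(\beta,\beta')\text{ a small pair}.
\]
For a small pair, the patterns between $\beta^{(c)}$ and $\beta'^{(c)}$ form a block $Q_c$, and each position is free in at most one $Q_c$. Hence taking layers is an integral equivalence from the set of patterns between $\beta$ and $\beta'$ onto $Q_1\times\dots\times Q_\kappa$. The weights of the layers add up to $\wt(x)$. So $P_{\beta,\beta'}$ is integrally equivalent to the polytope of a network without arcs.

By Lemma~\ref{lem:face}, $\aff P_{\beta,\beta'}$ is a lattice space. It is contained in $\aff P$, so $\aff P$ is a lattice space too. By Lemmas~\ref{lem:network} and~\ref{lem:face}, each class $[P_{\beta,\beta'}]$ lies in $\Klat$.
\end{proof}

\subsection{Nonnegativity}

For ordinary Gelfand--Tsetlin polytopes the next lemma is proved in \cite{GPS}, using the weight rings of \cite{HoM}. We follow the same plan with a ring that allows arbitrary bounds $x^\pm$. The use of matroids in the last step is due to Howard \cite{How}.

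\begin{lemma}\label{lem:hstar}
Fix Setup~\ref{setup}. Then $(1-z)^{d+1}E_P(z)$ is a polynomial of degree at most $d$ with nonnegative integer coefficients.
\end{lemma}

\begin{proof}
We construct a Cohen--Macaulay graded algebra $R$ with Hilbert series $E_P$ and a system of parameters in degree one.

\smallskip
\emph{The algebra.} Let $\Lambda$ be the distributive lattice of tuples $\gamma=(\gamma^1,\dots,\gamma^\kappa)$ of $0/1$ patterns, where $\gamma^c$ agrees in rows $0$ and $n$ with the $c$th layer of the points of $P$. The order is entrywise. We identify an integer pattern between $x^-$ and $x^+$ with its tuple of layers. For a small pair, the interval $[\beta,\beta']$ of $\Lambda$ consists exactly of the integer patterns between $\beta$ and $\beta'$.

The weight of $\gamma^c$ is the indicator vector of a subset of $[n]$ of a fixed size $k_c$, and every such subset occurs once. Let $p_\gamma$ be the product of the corresponding Pl\"ucker coordinates on $\prod_c\mathrm{Gr}(k_c,n)$. The $p_\gamma$ generate the complex homogeneous coordinate ring $T$ of this variety in the Segre embedding. We give $p_\gamma$ degree one and weight $\sum_c\wt(\gamma^c)$. Standard monomial theory \cite[\S7.2]{BH}, applied to each factor, gives two facts.
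\begin{itemize}
\item The \emph{standard} monomials $p_{\gamma_1}\cdots p_{\gamma_t}$, with $\gamma_1\le\dots\le\gamma_t$, form a basis of $T$.
\item If $\gamma,\delta$ are incomparable, then $p_\gamma p_\delta$ is a linear combination of monomials $p_\eta p_\theta$ of the same weight with $\eta\le\gamma\wedge\delta$ and $\theta\ge\gamma\vee\delta$.
\end{itemize}
(The bound on $\theta$ follows from the one on $\eta$ by reversing the order of $[n]$.) Let $\rho(\gamma)$ be the sum of the entries of $\gamma$ with $1\le j\le m$, which is an affine function of the weight. Put $\omega(p_{\gamma_1}\cdots p_{\gamma_t})=\sum_s\rho(\gamma_s)^2$. Each use of the second fact strictly increases $\omega$. So repeated use expresses a nonstandard monomial in terms of standard monomials with larger $\omega$.

This process preserves the property of having a factor outside a given interval of $\Lambda$. Hence the standard monomials with such a factor span an ideal. Let $I$ be the intersection of these ideals over the intervals of all small pairs. Let $R_t$ be the part of $T/I$ of degree $t$ and weight $t\mu$, and put $R=\bigoplus_{t\ge0}R_t$.

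For $t\ge1$, an integer array $x$ is uniquely a sum of integer arrays $\gamma_1\le\dots\le\gamma_t\le\gamma_1+1$, namely $\gamma_s=\lfloor(x+s-1)/t\rfloor$. These are patterns between $x^-$ and $x^+$ if and only if $x/t$ is one. So $R$ has a basis of standard monomials $p_v=p_{\gamma_1}\cdots p_{\gamma_t}$ indexed by the lattice points $v=(x,t)$ of $C(P)$. Its Hilbert series is $E_P$.

\smallskip
\emph{The Cohen--Macaulay property.} Call $v$ and $v'$ \emph{compatible} if the factors of $p_vp_{v'}$ form a chain in which any two arrays differ by at most one in each entry. If so, then $p_vp_{v'}=p_{v+v'}$. If not, then $p_vp_{v'}$ is a combination, possibly zero, of basis elements with $\omega>\omega(p_v)+\omega(p_{v'})$. For $\xi\in\CC$, define an algebra $R^\xi$ on the same basis by multiplying the coefficient of $p_{v''}$ in $p_vp_{v'}$ by $\xi^{\omega(p_{v''})-\omega(p_v)-\omega(p_{v'})}$. Then $R^\xi\cong R$ for $\xi\ne0$, while in $R^0$ all incompatible products vanish.

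The chains just described are the vertex sets of the simplices in the triangulation of the space of arrays by the hyperplanes $x_{i,j}=c$ and $x_{i,j}-x_{i',j'}=c$, with $c\in\ZZ$. So $(x,t)$ and $(x',t')$ are compatible exactly when none of these hyperplanes strictly separates $x/t$ from $x'/t'$. Let $\psi(x,t)$ be the sum of the functions $|x_{i,j}-ct|$ and $|x_{i,j}-x_{i',j'}-ct|$ over the finitely many hyperplanes that meet $P$. Then $\psi$ is convex and takes integer values at lattice points, and compatibility means that $\psi(v+v')=\psi(v)+\psi(v')$.

The semigroup algebra of the $(d+2)$-dimensional rational cone $\{(v,s)\mid v\in C(P),\ s\ge\psi(v)\}$ is Cohen--Macaulay by Hochster's theorem \cite[Theorem~6.3.5]{BH}. Its quotient by the monomial of $(0,1)$ is $R^0$. Thus $R^0$ has a homogeneous regular sequence of length $d+1$ with finite-dimensional quotient. In each degree, acyclicity of the Koszul complex of this sequence in $R^\xi$ is a Zariski open condition on $\xi$. So the sequence is regular for all but countably many $\xi$, and its quotient then has the same Hilbert series. Hence $R$ is a finitely generated Cohen--Macaulay algebra of dimension $d+1$.

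\smallskip
\emph{Parameters of degree one.} Let $v\ne0$, and suppose that $p_v\in T$ does not vanish at a point $\zeta$ of $\prod_c\mathrm{Gr}(k_c,n)$. Averaging the weights of its factors shows that $\mu$ lies in the Minkowski sum of the base polytopes of the $\kappa$ matroids of $\zeta$. By a theorem of Edmonds, every lattice point of such a sum is a sum of indicator vectors of bases, one from each matroid \cite[Corollary~46.2c]{Sch}. So some $p_\gamma$ of weight $\mu$ does not vanish at $\zeta$.

By the Nullstellensatz, a power of $p_v$ lies in the ideal of $T$ generated by the $p_\gamma$ of weight $\mu$. Taking homogeneous components and reducing modulo $I$, we see that $p_v$ is nilpotent in $R/R_1R$. So $R$ is finite over $\CC[R_1]$, and Noether normalisation gives a system of parameters in $R_1$. It is a regular sequence, so $(1-z)^{d+1}E_P(z)$ is the Hilbert series of a finite-dimensional graded algebra. The bound on the degree holds because the Ehrhart series of a rational polytope is a rational function of negative degree \cite{BR}.
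\end{proof}

\subsection{Cancellation}

Liu, Tang and Tao \cite[Theorem~2.2]{LTT} show that a common summand can be cancelled from two full-dimensional lattice polytopes. They embed sets of small volume by shears and use an exchange argument that goes back to Zylev \cite{Zyl}. We need cancellation for sets that need not be convex or integral, so we give a complete proof along the same lines.

\begin{notation}
Let $d\ge2$. All figures in this subsection lie in $\RR^d$. The denominator of a rational point $x$ is the least $q\ge1$ with $qx\in\ZZ^d$. Let $\den(X)$ be the set of denominators of the rational points in the closure of the interior of $X$. It is invariant under $\sim$, and $\den(X\cup Y)=\den(X)\cup\den(Y)$. We call $X$ \emph{rich} if $\den(X)$ contains every positive integer. We write $X\preceq Y$ if, after removing finitely many rational points, $X$ is equidecomposable with a subfigure of $Y$. This relation is transitive and compatible with $\sqcup$.
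\end{notation}

\begin{lemma}\label{lem:shear}
Write $\RR^d=\RR^a\times\RR^b$ with $a,b\ge1$. Let $X$ be a compact figure and $Y$ an open figure. Suppose that, for each $s\in\RR^a$, the fibre $Y_s$ contains a translate of the fibre $X_s$. Then there is a finite set $F\subset\QQ^a$ such that $X\setminus(U\times\RR^b)\preceq Y$ for every open figure $U\supseteq F$ in $\RR^a$.
\end{lemma}

\begin{proof}
Let $X'$ be the projection of $X$ to $\RR^a$. By compactness there is $\delta>0$ such that, for each $s\in X'$, the set of vectors $w$ with $X_s+w\subseteq Y_s$ contains a ball of radius $\delta$. The values at $s$ of the integer affine maps $h:\RR^a\to\RR^b$ form the group $(\ZZ+\ZZ s_1+\dots+\ZZ s_a)^b$. This group meets every ball of radius $\delta$, unless $s$ is rational with denominator at most $\sqrt b/\delta$. Let $F$ be the finite set of such points in $X'$.

For each $s\in X'\setminus U$, some unimodular shear $(s',x)\mapsto(s',x+h(s'))$ maps the fibre of $X$ over $s$ into $Y$. It does the same for all nearby fibres. By compactness, $X'\setminus U$ can be partitioned into finitely many figures, over each of which a single shear works. The images are disjoint because the shears preserve the projection to $\RR^a$.
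\end{proof}

\begin{lemma}\label{lem:rich}
Let $Y$ be a rich figure.
\begin{enumerate}
\item[(a)] Every figure $Z$ contains any prescribed finite number of disjoint figures $Z_i$, of arbitrarily small total volume, with $\den(Z_i)=\den(Z)$.
\item[(b)] Every rational point has a neighbourhood $U$ with $U\preceq Y$.
\item[(c)] So does every closed rational segment parallel to a coordinate axis.
\item[(d)] Every figure $X$ with $\vol X<\vol Y$ satisfies $X\preceq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to split $Z$ into two parts with the same set $\den(Z)$, since we may then iterate and keep the smallest parts. We may assume that $Z$ is an open $d$-simplex. Take a rational line through the origin that meets $Z$, and a rational hyperplane containing that line. An open interval contains a reduced fraction with denominator $q$ for all large $q$. So this hyperplane contains points of $Z$ of all but finitely many denominators. For each remaining $q\in\den(Z)$, choose a rational hyperplane that meets $Z$ and contains a point of $\overline Z$ of denominator $q$. Let $h$ be the product of defining forms of the distinct hyperplanes chosen. Every point of $\overline Z$ on one of them lies in the closures of both $Z\cap\{h>0\}$ and $Z\cap\{h<0\}$. So we split $Z$ according to whether $h>0$.

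(b) Let $p$ have denominator $q$. Since $d\ge2$, the vector $qp$ is congruent modulo $q$ to a primitive vector, so $p$ is in the $G_d$-orbit of $e_1/q$. Hence we may assume that $Y$ contains all points of $p+K$ near $p$, for some nonempty open convex cone $K$.

For each $x\ne0$ there are $v\in K$ and a linear form $\ell$ with $\ell(v)=0<\ell(x)$. By compactness of the sphere and a small perturbation, we obtain finitely many pairwise non-parallel integer vectors $v_i\in K$ and integer forms $\ell_i$ such that $\ell_i(v_i)=0$ and $\max_i\ell_i>0$ on $\RR^d\setminus\{0\}$. Partition $\RR^d\setminus\{0\}$ into rational cones $C_i$ on which $\ell_i$ is maximal. Then $\ell_i(x)\ge\delta\|x\|$ on $C_i$, for some $\delta>0$. If $q$ divides $M$, the map
\[
p+x\longmapsto p+x+M\ell_i(x)v_i
\]
is unimodular. For large $M$, the linear parts of these maps send the cones $C_i$ into disjoint narrow subcones of $K$ around the $v_i$. So they embed a small punctured neighbourhood of $p$ in $Y$.

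(c) Suppose that the segment lies on the line $\RR\times\{p\}$. By (a), $Y$ contains an open $d$-simplex $Y_1$ and a rich figure $Y_2$ disjoint from it. Let $I$ be a closed rational interval whose interior contains the projection of the segment to the first coordinate. After applying a unimodular map to $Y_1$, we may assume that its projection contains $I$. Then Lemma~\ref{lem:shear}, with $a=1$, applies to $I\times C$ and $Y_1$ for a small closed cube $C$ centred at $p$. By (a) and (b), a neighbourhood of the finite set $F\times\{p\}$ is $\preceq Y_2$. Choosing $U$ small and shrinking $C$, we get $I\times C\preceq Y_1\sqcup Y_2$.

(d) All cubes here are closed, rational and parallel to the axes. We claim that $C\preceq C'\sqcup Y_0$ whenever $Y_0$ is rich and the cube $C'$ is larger than the cube $C$. Suppose first that their centres differ in at most one coordinate. Apply Lemma~\ref{lem:shear}, with $b=1$, to $C$ and the interior of $C'$. The part of $C$ that is left over lies in arbitrarily small neighbourhoods of finitely many fixed segments. By (a) and (c) we can make it $\preceq Y_0$. In general, take $d$ disjoint rich subfigures of $Y_0$ and move the centre one coordinate at a time, through cubes of increasing size. This proves the claim.

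By (a), there is a rich $Y_0\subset Y$ with $\vol(Y\setminus Y_0)>\vol X$. Using a fine grid, cover $X$ by $M$ equal cubes in such a way that $Y\setminus Y_0$ contains $M$ disjoint slightly larger cubes. Now apply the claim with $M$ disjoint rich subfigures of $Y_0$.
\end{proof}

\begin{lemma}\label{lem:cancel}
If $X$ and $Y$ are rich and $[X]=[Y]$ in $K_d$, then $X\sim Y$.
\end{lemma}

\begin{proof}
We use the following exchange rule: if $Z_1\sim Z_2$ are disjoint subfigures of a figure $\Omega$, then $\Omega\setminus Z_1\sim\Omega\setminus Z_2$.

We have $X\sqcup Z\sim Y\sqcup Z$ for some $Z$, so $X$ and $Y$ have the same volume $v>0$. Adding a figure to a rich figure keeps it rich. So we may cut $Z$ into small pieces and cancel them one at a time, and it suffices to treat the case $\vol Z<v/3$. Write $\Omega=X\sqcup Z=Y'\sqcup Z'$ with $Y'\sim Y$ and $Z'\sim Z$.

Split $X\cap Y'$ into two figures, each with the same set $\den(X\cap Y')$ and at least $2/5$ of its volume. To do this, take two small parts from Lemma~\ref{lem:rich}(a) and divide the rest almost equally. Add $X\setminus Y'$ to the first figure and $Y'\setminus X$ to the second. This gives disjoint rich figures $X_0\subseteq X$ and $Y_0\subseteq Y'$ of volume greater than $v/3$.

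By Lemma~\ref{lem:rich}(d), there is a finite set $F$ of rational points of $Z$ such that $Z_0=Z\setminus F$ is equidecomposable with some $Z_1\subseteq X_0$ and with some $Z_2\subseteq Y_0$. Let $Z_3\subseteq Z'$ be the image of $Z_0$. Consecutive members of $Z_0,Z_1,Z_2,Z_3$ are disjoint. The exchange rule gives $\Omega\setminus Z_0\sim\Omega\setminus Z_3$, that is, $X\sqcup F\sim Y\sqcup F$. Finally, two copies of a point are either equal or disjoint. So the exchange rule cancels the points of $F$ one at a time.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:GT}]
Lemmas~\ref{lem:virtual} and~\ref{lem:hstar} give the assertions about $\aff P$ and the numbers $h_i^*$. Note that $h_0^*=1$. Let $B$ be the disjoint union in the statement. The figure $\Delta_{d,i}$ has counting function $\binom{t+d-i}{d}$, so $L_B=L_P$. Both $[P]$ and $[B]$ lie in $\Klat$, so they are equal by Theorem~\ref{thm:BK}.

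Suppose that $d\ge2$. The simplex $\Delta_{d,0}$ contains points of every denominator, so $B$ is rich. By M\"obius inversion, the counting function of a figure determines its number of points of each denominator. Hence $P$ also contains points of every denominator. It is the closure of its interior, so it is rich. Lemma~\ref{lem:cancel} gives $P\sim B$.

If $d=0$, then $P$ is a lattice point. If $d=1$, then $P$ is a segment of period one, and hence a lattice segment \cite[Theorem~2.1]{MW}. In both cases the result is immediate.
\end{proof}

\section{Observations about scissors congruence}\label{sec:obs}

We first record the cases of the conjecture that Theorem~\ref{thm:GT} settles.

\begin{corollary}\label{cor:HM}
The conclusion of Theorem~\ref{thm:GT}, and hence the Haase--McAllister conjecture, holds for every nonempty Gelfand--Tsetlin polytope of straight, skew or flagged skew shape and integer weight. It also holds for every nonempty restricted chain-order polytope of a Young diagram, and in particular for the restricted Birkhoff polytopes.
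\end{corollary}

\begin{proof}
Example~\ref{ex:class} covers the Gelfand--Tsetlin polytopes and the restricted order polytopes. By \cite[Proposition~3.2 and Lemma~4.1]{CHZ}, a restricted chain-order polytope is the image of a restricted order polytope $P$ under a piecewise unimodular homeomorphism. The polytope $P$ is covered by closed pieces of dimension $\dim P$ on which this map is unimodular. Each of these unimodular maps identifies the two affine hulls, so the two polytopes are equidecomposable in their own dimension.
\end{proof}

The next statement is the scissors congruence version of \cite[Question~5.11]{CHZ}. Each polytope is regarded as a subset of its affine hull.

\begin{corollary}\label{cor:lattice}
Let each of $P$ and $Q$ be a restricted pattern polytope, a nonempty restricted chain-order polytope or a nonempty lattice polytope. Then $P\sim Q$ if and only if $L_P=L_Q$. In particular, $P$ is equidecomposable with a lattice polytope exactly when $L_P$ is the Ehrhart polynomial of one.
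\end{corollary}

\begin{proof}
Suppose that $L_P=L_Q$, and let $d$ be the common dimension. Both classes lie in $\Klat$, so they are equal by Theorem~\ref{thm:BK}. If $d\ge2$, both polytopes are rich and Lemma~\ref{lem:cancel} applies. If $d\le1$, they are lattice points or lattice segments of the same length.
\end{proof}

The case of two lattice polytopes is the main theorem of \cite{LTT}.

\begin{example}
Consider the restricted order polytope of the $3\times3$ square with entries in $[0,2]$ and diagonal sums $(1,2,3,2,1)$. By \cite[Example~5.6]{CHZ}, it has two non-lattice vertices and $h^*$-vector $(1,0,1,0,0)$. It is observed there that the mutations of that paper never turn it into a lattice polytope. By Corollary~\ref{cor:lattice}, it is equidecomposable with the lattice simplex $\Pyr^1\conv\{0,e_1,e_2,e_1+e_2+2e_3\}$.
\end{example}

Haase and McAllister also looked for an analogue of the Dehn invariant. The proof of Theorem~\ref{thm:stable} shows that any additive invariant which sees more than the counting function must depend on the ambient dimension. This is a rational counterpart of Theorem~\ref{thm:BK}.

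\begin{corollary}
Let $\phi$ assign an element of an abelian group to every figure in every $\RR^N$. Suppose that $\phi$ is additive on disjoint unions, is invariant under unimodular maps, and satisfies $\phi(X\times\{0\})=\phi(X)$. Then $\phi(X)$ depends only on $L_X$.
\end{corollary}

\begin{proof}
Let $K$ be the Grothendieck ring of conical sets of all ranks up to $\approx$, modulo the relation $[O_1]=1$. For any cell $\sigma$, the cell $\sigma\times O_1$ has a surjective degree function. So its slice in degree one is a figure, well defined up to unimodular maps. Applying $\phi$ to this slice defines an additive map on $K$ that takes $[C(X)]$ to $\phi(X)$.

Put $x=[I_1]$, so that $[J_1]=1+x$. By Proposition~\ref{prop:split}, $[S_a]$ divides both $x^a$ and $(1+x)^a$. These generate the unit ideal, so $[S_a]$ is a unit. If $X$ and $Y$ are nonempty and $L_X=L_Y$, we may place them in the same $\RR^N$, and \eqref{eq:S} gives $[C(X)]=[C(Y)]$.
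\end{proof}

We end with three questions that our methods do not answer.

\begin{question}
Is every hive polytope equidecomposable with a disjoint union of open lattice simplices?
\end{question}

By \cite{DW} and Theorem~\ref{thm:period}, some iterated pyramid over it is. We have no analogue of Lemma~\ref{lem:network} for hives.

\begin{question}
Can the number $k$ in Theorem~\ref{thm:stable} be bounded in terms of $N$ alone?
\end{question}

The value given by our proof depends on the degrees of the rays in unimodular subdivisions of the two cones.

\begin{question}
If a restricted order polytope has the Ehrhart polynomial of a lattice polytope, is it mutation equivalent to a lattice polytope?
\end{question}

By Corollary~\ref{cor:lattice}, scissors congruence gives no obstruction. However, the maps that we construct need not be continuous, so this part of \cite[Question~5.11]{CHZ} is not settled here.

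\end{document}
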